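\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\RP}{\mathbb{RP}^3}

\begin{document}

\title[Realization of bi-contact structures]{Legendrian-transverse surgery and the realization problem for bi-contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asaoka, Dufraine and Noda asked whether a positive and a negative contact structure on a closed $3$-manifold, homotopic as plane fields and with vanishing Euler class, can always be isotoped to be transverse. They proved this when both are overtwisted. We answer the question in the two remaining cases. The answer is yes when only one of the structures is overtwisted. In particular, a contact structure belongs to a bi-contact structure if and only if its Euler class vanishes. The proof uses surgery along Legendrian-transverse knots on the pages of an open book. When both structures are tight the answer is no in general. We show that a manifold with a tight bi-contact structure is prime, and we deduce infinitely many counterexamples in which both structures are Stein fillable.
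\end{abstract}

\maketitle

\section{Introduction}

An Anosov flow on a $3$-manifold with orientable invariant foliations is tangent to a positive and a negative contact structure that meet transversely \cite{Mit95}, \cite{ET98}. Such a pair is a \emph{bi-contact structure}, and the flows that arise from these pairs are \emph{projectively Anosov} (pA for short). They are much more common than Anosov flows: every closed oriented $3$-manifold carries one \cite{ADN12}.

It is natural to ask which contact structures occur in this way. Two transverse cooriented plane fields are homotopic, and their intersection trivializes both. Following work of Mitsumatsu \cite{Mit02}, Asaoka, Dufraine and Noda asked whether these are the only restrictions.

\begin{question}[{\cite[Question 1.4]{ADN12}}]\label{Q}
Let $\xi_+$ and $\xi_-$ be a positive and a negative contact structure that are homotopic as plane fields and have vanishing Euler class. Can they be isotoped so as to form a bi-contact structure?
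\end{question}

They gave a positive answer when both structures are overtwisted \cite[Theorem 1.5]{ADN12} and left the question open for tight structures. To our knowledge, tight structures have been realized only in special families, such as propellers on torus bundles \cite{Mit95}, \cite{ET98} and pairs supporting Anosov flows. The non-existence results we know of, such as \cite{Non24}, come from the homotopy condition itself.

Throughout, $M$ is a closed connected oriented $3$-manifold and plane fields are cooriented. Our first result shows that one of the two structures can be prescribed freely.

\begin{maintheorem}\label{A}
Let $\xi_+$ be a positive contact structure on $M$, tight or not. There is a negative contact structure transverse to $\xi_+$ if and only if $e(\xi_+)=0$ in $H^2(M;\Z)$. In this case every overtwisted negative contact structure homotopic to $\xi_+$ is isotopic to one that is transverse to $\xi_+$.
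\end{maintheorem}

Reversing the orientation of $M$ exchanges the two signs. Hence Question \ref{Q} has a positive answer whenever at least one structure is overtwisted. For two tight structures we find an obstruction.

\begin{maintheorem}\label{B}
If $M$ carries a bi-contact structure whose two contact structures are tight, then $M$ is prime.
\end{maintheorem}

\begin{maintheorem}\label{C}
For $g\ge3$ let $M_g$ be the connected sum of the circle bundle of Euler number $-1$ over the closed oriented surface of genus $g$ with $(g-1)(g-2)$ copies of $S^1\times S^2$. Then $M_g$ carries a positive and a negative Stein fillable contact structure that are homotopic, have vanishing Euler class, and cannot be isotoped to be transverse.
\end{maintheorem}

Thus Question \ref{Q} has a negative answer for tight pairs. We do not know whether there are counterexamples on irreducible manifolds.

\subsubsection*{Surgery and the proof of Theorem \ref{A}}
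The idea we start from is due to Salmoiraghi \cite{Sal22}. He observed that Dehn surgery along a knot that is Legendrian for one structure and transverse to the other can be performed on both structures at once, in any pA flow. For one sign of the coefficient the result is again bi-contact, and the first structure undergoes Legendrian surgery. We need the opposite sign. In Section \ref{sec:surgery} we obtain it at the price of a Lutz twist in the second structure, while the first still undergoes ordinary contact surgery. The Lutz twist plays the part of the Reeb components in the surgeries of \cite{ADN12}, and transversality is recovered by a variant of the perturbation in Mitsumatsu's propellers.

In Section \ref{sec:existence} we take an open book for $\xi_+$ and add many boundary twists to its monodromy. This leaves room for a negative contact structure that rotates quickly from page to page. We then remove the twists by surgery. Inserting many rotations and then twisting along curves of winding number zero is also the strategy of Barthelm\'e, Salmoiraghi and Tsang \cite{BST26}, who apply it to Birkhoff sections in order to relate Anosov flows to each other.

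\subsubsection*{Foliations and the proof of Theorem \ref{B}}
Colin and Firmo \cite{CF11} studied \emph{positive pairs}, in which the two structures are only required to have a common positively transverse vector field. They showed that a tight positive pair yields a Reebless foliation if its invariant plane field is uniquely integrable. This gives Theorem \ref{B} under that hypothesis, which can fail for pA flows \cite[Example 2.2.9]{ET98}. Massoni \cite{Mas24} constructs foliations without it, but his theorem does not exclude Reeb components. He also notes in \cite{Mas26} that homotopic structures can be made into a positive pair when one is overtwisted. Theorem \ref{A} strengthens this to transversality when the Euler class vanishes.

In Section \ref{sec:tight} we use a theorem of Arroyo and Rodriguez Hertz, as in \cite{BBP} and \cite{Hoz26}, to confine the failure of integrability to finitely many attracting orbits. We cut these out together with the compact leaves and rebuild the foliation. Tightness enters through the Bennequin inequality, as in \cite{CF11}.

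\section{Projectively Anosov flows and bi-contact structures}

\begin{definition}
A \emph{bi-contact structure} is a transverse pair $(\xi_-,\xi_+)$ of smooth contact structures, negative and positive respectively. It \emph{supports} a nowhere vanishing vector field $X$ if $X$ spans $\xi_-\cap\xi_+$. It is \emph{tight} if both structures are tight.
\end{definition}

\begin{proposition}[Mitsumatsu \cite{Mit95}, Eliashberg--Thurston \cite{ET98}]\label{pA}
Let $\phi^t$ be the flow of a vector field $X$ supported by $(\xi_-,\xi_+)$. There are a continuous invariant splitting $TM/\langle X\rangle=\mathcal E^s\oplus\mathcal E^u$ and constants $A,B>0$ such that, at every point,
\[
\|D\phi^t|_{\mathcal E^u}\|\ge Ae^{Bt}\,\|D\phi^t|_{\mathcal E^s}\|\qquad\text{for } t\ge0.
\]
The corresponding plane fields $E^s$ and $E^u$ are transverse to $\xi_\pm$, and $(\phi^t)_*\xi_\pm$ converge uniformly to $E^u$ as $t\to+\infty$.
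\end{proposition}

In particular $E^u$ is coorientable. A nowhere vanishing vector field with such a splitting is called projectively Anosov.

\begin{theorem}[Arroyo--Rodriguez Hertz \cite{ARH03}]\label{ARH}
Every pA vector field on $M$ is a $C^1$ limit of smooth Axiom A vector fields.
\end{theorem}

Indeed, they show that every vector field on $M$ is a $C^1$ limit of fields that are Axiom A without cycles, or have a homoclinic tangency, or have a singular cycle. The pA condition is open and excludes the last two cases. The first case is open, so the approximation can be taken smooth. See also \cite[Section 2.2]{Hoz26}.

\begin{theorem}[Eliashberg \cite{Eli89}, \cite{Eli92}]\label{Eli}
Two overtwisted contact structures of the same sign on $M$ are isotopic if they are homotopic as plane fields. In a tight positive contact structure, a transverse unknot has self-linking number at most $-1$.
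\end{theorem}

We also use Gompf's invariant \cite[Section 4]{Gom98}. If $\xi$ has torsion Euler class and is the field of complex tangencies on the boundary $M$ of an almost complex $4$-manifold $W$, then
\[
\theta(\xi)=c_1^2(W)-2\chi(W)-3\sigma(W).
\]
This number changes sign with the orientation of $M$. It changes by a multiple of $4$ when $\xi$ is modified in a ball. If $H^2(M;\Z)$ is torsion free, two plane fields with vanishing Euler class are homotopic if and only if they have the same $\theta$.

\section{Contact surgery, open books and framings}

In this section we recall standard material and fix the notation.

\subsection{Surgery along Legendrian knots}
A Legendrian knot $K$ in $(M,\xi_+)$ has a standard neighborhood, whose boundary is convex with two dividing curves parallel to the contact longitude $\lambda$. Let $\mu$ be its meridian and let $q\in\Z$. \emph{Contact $(1,q)$-surgery} replaces this neighborhood by a solid torus with meridian $\mu+q\lambda$, and extends $\xi_+$ by a structure that is tight on the new solid torus. The extension is unique up to isotopy \cite{DG01}. The case $q=-1$ is Legendrian surgery.

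\subsection{Open books}
Let $\Sigma$ be a compact oriented surface with connected boundary, and let $h$ be a diffeomorphism that is the identity near $\partial\Sigma$. The open book $(\Sigma,h)$ is obtained from the mapping torus
\[
\Sigma_h=\Sigma\times\R\,/\,(p,t+2\pi)\sim(h(p),t)
\]
by attaching a solid torus whose meridians are the $t$-circles. A positive contact form $\alpha$ is \emph{adapted} if it is positive on the binding and $d\alpha$ is positive on the pages. In this case the open book \emph{supports} $\ker\alpha$. We write $\tau_c$ for the right-handed Dehn twist along $c$ and $\tau_\partial$ for the boundary twist.

\begin{theorem}[Giroux \cite{Gir02}, see \cite{Etn06}]\label{Gir}
Every positive contact structure on $M$ is supported by an open book with connected binding, and by all its positive stabilizations. Two contact structures supported by the same open book are isotopic.
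\end{theorem}

\begin{proposition}[{\cite{Gay02}, \cite[Section 5]{Etn06}}]\label{pages}
Suppose that the knots $\gamma_j\times\{t_j\}$, with $0<t_1<\dots<t_n<2\pi$, are Legendrian for a contact form adapted to $(\Sigma,h)$. The result of contact $(1,1)$-surgery on all of them is supported by $(\Sigma,h\,\tau_{\gamma_n}^{-1}\cdots\tau_{\gamma_1}^{-1})$.
\end{proposition}

Let $g$ be the genus of $\Sigma$. A \emph{maximal chain} is a sequence of simple closed curves $c_1,\dots,c_{2g}$ in which consecutive curves cross once and all other pairs are disjoint. The surface $\Sigma$ is a regular neighborhood of their union, and they form a basis of $H_1(\Sigma)$. The chain relation \cite[Section 4.4]{FM12} reads
\begin{equation}\label{chain}
(\tau_{c_1}\cdots\tau_{c_{2g}})^{4g+2}=\tau_\partial .
\end{equation}

\subsection{Framings}
A \emph{framing} of $\Sigma$ is a homotopy class of nowhere vanishing $1$-forms $a$. The \emph{winding number} $w(c)$ of an oriented simple closed curve is the number of turns of its tangent relative to the oriented line field $\ker a$. Winding numbers can be prescribed freely on curves forming a basis of $H_1(\Sigma)$, and these values determine the framing. If $w(c)=0$ then $\tau_c$ preserves the framing. The assignment $c\mapsto w(c)+1$ defines a quadratic refinement of the intersection form on $H_1(\Sigma;\Z/2)$, so a framing has an Arf invariant.

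\begin{theorem}[Randal-Williams \cite{RW14}, Kawazumi \cite{Kaw18}]\label{Arf}
If $g\ge2$ and $\partial\Sigma$ is connected, two framings with the same Arf invariant differ by a mapping class of $\Sigma$.
\end{theorem}

\section{Surgery of either sign on projectively Anosov flows}\label{sec:surgery}

We call a knot \emph{Legendrian-transverse} if it is tangent to $\xi_+$ and transverse to $\xi_-$. This is the mirror of the convention in \cite{Sal22}. With our convention, the construction given there applies to $q<0$. We begin with a version of the coordinates used in that paper. We write $S^1=\R/2\pi\Z$.

\begin{lemma}\label{coord}
Let $K$ be a Legendrian-transverse knot. After deforming $\xi_-$ in an arbitrarily small neighborhood of $K$, through contact structures transverse to $\xi_+$, there are positively oriented coordinates $(x,y,z)\in S^1\times\R^2$ near $K=\{y=z=0\}$ in which
\[
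\xi_+=\ker(dz-y\,dx),\qquad \xi_-=\ker(dx-y\,dz).
\]
\end{lemma}

\begin{proof}
The field $X$ is nowhere tangent to $K$, so $K$ lies in an annulus transverse to $X$. Choose coordinates $(x,z)$ on it with $K=\{z=0\}$ and $\partial_z\in\xi_-$ along $K$. Extend them as first integrals of $X$. Near $K$ we have $\xi_+=\ker(dz-y\,dx)$ and $\xi_-=\ker(dx-s\,dz)$ for functions $y$ and $s$ that vanish on $K$. The contact conditions say that $(x,y,z)$ is a positive chart and that $\partial_ys>0$. Transversality means $ys\ne1$.

Choose a small region $\{|y|\le\epsilon,\ |z|\le\epsilon'\}$ on which $s(x,-\epsilon,z)<0<s(x,\epsilon,z)$. There is a function $s_1$ on it with $\partial_ys_1>0$, equal to $s$ near $y=\pm\epsilon$ and to $y$ near $y=0$. Replace $s$ by $\chi(z)s_1+(1-\chi(z))s$, where $\chi$ is a cut-off function equal to $1$ near $0$. The conditions $\partial_ys>0$ and $|ys|<1$ hold along the linear interpolation.
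\end{proof}

\subsection{Definition of the gluing and of the new forms}
Let $(\rho,\vartheta)$ be polar coordinates in the $(y,z)$-plane and let $D=\{\rho\le4\}$. We use a large constant $L$ and a small constant $\delta>0$, to be chosen in this order. Substitute $(\delta y,\delta(z+Ly))$ for $(y,z)$ in Lemma \ref{coord}. For small $\delta$ this gives an arbitrarily thin neighborhood $S^1\times D$ of $K$ on which the two structures are defined by
\[
\alpha_+=dz+L\,dy-y\,dx,\qquad \alpha_-=dx-\delta^2y\,(dz+L\,dy).
\]
It is a standard neighborhood for $\xi_+$, since the contact vector field $\rho\,\partial_\rho$ is transverse to the boundary and has dividing set $\{z+Ly=0\}$. The $x$-circles give the contact longitude.

Fix $q\in\Z$. Choose a function $p(y,z)$ supported in $\{\rho<1\}$ with
\[
\int p\,dy\wedge dz=2\pi q,\qquad |y^2p|<1 .
\]
The inequality is achieved by replacing $p(y,z)$ with $\epsilon^{-1}p(y/\epsilon,z)$ for small $\epsilon$. Let $\kappa$ be a $1$-form on $\R^2$ with $d\kappa=p\,dy\wedge dz$ and $\kappa=q\,d\vartheta$ for $\rho\ge1$.

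Remove $S^1\times\{\rho<3\}$ from $M$. Glue in a new copy of $S^1\times D$, with coordinates $(\tilde x,y,z)$, by setting $x=\tilde x+q\vartheta$ for $3\le\rho\le4$. This is a $(1,q)$-surgery, and we call the result $\tilde M$. The form $\eta=d\tilde x+\kappa$ extends $dx$ over the new solid torus, and $\Omega=\eta\wedge dy\wedge dz$ is a positive volume form there.

Fix $A>\max|p|$. Choose a smooth curve $(u(\rho),v(\rho))$, $0\le\rho\le4$, that makes one clockwise turn about the origin and satisfies
\begin{gather*}
(u,v)=(1,-A\rho^2)\ \text{ for }\rho\le1,\qquad u=1\ \text{ for }\rho\ge2,\qquad v=0\ \text{ for }\rho\ge3,\\
uv'-vu'<0\ \text{ for }0<\rho<3 .
\end{gather*}
The form $\sigma=(1-u)\,d\rho/\rho$ is smooth and is supported in $\{1\le\rho\le2\}$. On the new solid torus we set
\begin{align*}
\tilde\alpha_+&=dz+L\,dy-y\,\eta,\\
\tilde\alpha_-&=u\,\eta+v\,d\vartheta+L\,\sigma-\delta^2y\,(dz+L\,dy).
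\end{align*}
These forms agree with $\alpha_\pm$ for $\rho\ge3$, so they define plane fields $\tilde\xi_\pm$ on $\tilde M$. Note that $p$, $\kappa$, $u$ and $v$ do not depend on $L$ or $\delta$.

\begin{proposition}\label{surgery}
Let $q\in\Z$. If $L$ is large and $\delta$ is then small, $(\tilde\xi_-,\tilde\xi_+)$ is a bi-contact structure. The structure $\tilde\xi_+$ is the contact $(1,q)$-surgery on $\xi_+$ along $K$, and $\tilde\xi_-$ is overtwisted.
\end{proposition}

\begin{proof}
\emph{Transversality.} First take $\delta=0$. Write a covector as $(c;\beta)$ if it equals $c\,\eta+\beta$ with $\beta\in T^*D$. Dividing the second entry by $L$ does not affect linear independence. After this division, $\tilde\alpha_+$ and $\tilde\alpha_-$ converge uniformly to $(-y;dy)$ and $(u;\sigma)$ as $L\to\infty$. Suppose that $a(-y;dy)+b(u;\sigma)=0$ at some point. The first entry, and the second entry evaluated on $\rho\,\partial_\rho$, give
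\[
-ay+bu=0,\qquad ay+b(1-u)=0 .
\]
Adding these gives $b=0$. Then $a\,dy=0$, so $a=0$. By compactness the two forms are independent for large $L$. We fix such an $L$. They remain independent for small $\delta$.

\emph{The contact conditions.} We have $\tilde\alpha_+\wedge d\tilde\alpha_+=(1+y^2p)\,\Omega>0$. For $\delta=0$,
\[
\tilde\alpha_-\wedge d\tilde\alpha_-=\Big(u^2p+\frac{uv'-vu'}{\rho}\Big)\Omega .
\]
The coefficient is $p-2A<0$ for $\rho\le1$. It is also negative for $1\le\rho\le2$, where $p=0$. So it stays negative on $\{\rho\le2\}$ for small $\delta$. For $\rho\ge2$ and any $\delta>0$ we have $\tilde\alpha_-\wedge d\tilde\alpha_-=(v'/\rho-\delta^2)\,\Omega<0$.

\emph{The negative structure is overtwisted.} For $\delta=0$ and $\rho\ge1$, the restriction of $\tilde\alpha_-$ to the disk $\{\tilde x=0\}$ is $(qu+v)\,d\vartheta+L(1-u)\,d\rho/\rho$. There is $\rho_0\in(1,2)$ at which $u<0$ and $qu+v=0$. At this value $u\,(qu+v)'=uv'-vu'\ne0$. Hence $\{\rho=\rho_0\}$ is a nonsingular hyperbolic closed leaf of the characteristic foliation. It persists for small $\delta$ and bounds an overtwisted disk.

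\emph{The positive structure is the contact surgery.} We must show that $\ker\tilde\alpha_+$ is tight on the new solid torus. We prove this on all of $S^1\times\R^2$. Put $G(y,z)=-\int_0^zp(y,\zeta)\,d\zeta$. Then $\kappa=G\,dy+dF$ for some function $F$. With $x'=\tilde x+F$ we have
\[
\tilde\alpha_+=\beta-y\,dx',\qquad \beta=dz+(L-yG)\,dy .
\]
Since $yG$ is bounded, the integral curves of $\ker\beta$ are graphs over the whole $y$-axis. Let $z'$ be the function that is constant on them and equals $z$ on $\{y=0\}$. Then $\beta=f\,dz'$ with $f>0$, and $\tilde\alpha_+=f\,(dz'-y'dx')$ with $y'=y/f$. By the contact condition, $y'$ has nonzero derivative along each level curve of $z'$. Thus $(x',y',z')$ is a contact embedding into the standard tight $S^1\times\R^2$.
\end{proof}

\section{Bi-contact structures from any contact structure with vanishing Euler class}\label{sec:existence}

In this section we prove Theorem \ref{A}. We first choose a convenient open book.

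\begin{lemma}\label{book}
Suppose $e(\xi_+)=0$. Then $\xi_+$ is supported by an open book $(\Sigma,h)$ with connected binding and genus $g\ge2$, whose page carries a maximal chain $c_1,\dots,c_{2g}$ and a nowhere vanishing $1$-form $a$ such that
\begin{enumerate}
\item $a(\dot c_i)\ne0$ at every point of every $c_i$;
\item $h^*a$ is homotopic to $a$ through nowhere vanishing forms.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a supporting open book with connected binding and an adapted form. Away from the binding, projection along the Reeb field identifies $\xi_+$ with the tangent planes of the pages. A trivialization of $\xi_+$ therefore frames all the pages continuously. This gives a framing $\mathfrak f$ of $\Sigma$ preserved by $h$.

Form the boundary connected sum with a one-holed torus with monodromy $\tau_{d_1}\tau_{d_2}$, where $d_1$ and $d_2$ cross once. This amounts to two positive stabilizations. Extend $\mathfrak f$ by $w(d_1)=w(d_2)=0$. The new framing is preserved by the new monodromy, and both $g$ and $\operatorname{Arf}(\mathfrak f)$ increase by one. So we can raise $g$ at will while $\operatorname{Arf}(\mathfrak f)-g$ stays fixed modulo $2$.

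Now take any oriented maximal chain. At each crossing choose a covector that is positive on both tangent vectors. Extend these to a form that is positive along all the $c_i$, and then to a nowhere vanishing form $a$ on the regular neighborhood $\Sigma$. Each $c_i$ has winding number zero for $a$. The classes $c_1+c_3+\dots+c_{2j-1}$ and $c_{2j}$, for $1\le j\le g$, form a symplectic basis modulo $2$. The quadratic form takes the values $j$ and $1$ on them. Hence
\[
\operatorname{Arf}(a)-g\equiv\sum_{j=1}^gj-g=\frac{g(g-1)}2\pmod 2 .
\]
Both parities occur for arbitrarily large $g$. We can thus arrange that $g\ge2$ and $\operatorname{Arf}(a)=\operatorname{Arf}(\mathfrak f)$. By Theorem \ref{Arf}, after moving $a$ and the chain by a diffeomorphism, $a$ represents $\mathfrak f$.
\end{proof}

\begin{proposition}\label{propeller}
Let $(\Sigma,h)$ and $c_1,\dots,c_{2g}$ be as in Lemma \ref{book}. For large $k$, the open book $(\Sigma,h\tau_\partial^k)$ carries a bi-contact structure $(\ker\alpha_-,\ker\alpha_+)$ such that $\alpha_+$ is adapted and the knots $c_i\times\{t\}$ are Legendrian-transverse for all small $t\ge0$.
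\end{proposition}

\begin{proof}
Take a collar $(s,r)\in S^1\times[1,2]$ of $\partial\Sigma=\{r=1\}$, oriented by $ds\wedge dr$. We assume that it misses the chain and that $h$ is the identity on it. Let $V$ be the solid torus with coordinates $\psi\in S^1$ and $\zeta=re^{it}$, $r\le2$. Glue $V$ to $\Sigma_h$ over the collar by $\psi=s+kt$. The result is the open book $(\Sigma,h\tau_\partial^k)$, with pages $\{t=\text{const}\}$. The field $\partial_t$ of $\Sigma_h$ extends to a nowhere vanishing field $Z$, equal to $\partial_t+k\,\partial_\psi$ in the coordinates of $V$. We construct forms with
\[
\alpha_-(Z)=0,\qquad\alpha_+(Z)>0,
\]
which implies that their kernels are transverse.

\emph{The negative form.} Put $m=2g-1$. By the Poincar\'e--Hopf formula, after a homotopy of $a$ near the boundary we have $a=\cos(ms)\,dr-\sin(ms)\,ds$ on the collar. A homotopy from $a$ to $h^*a$ restricts to a loop of nowhere vanishing forms on the collar. Every such loop is homotopic to a number of full rigid rotations. Composing with the opposite rotations on all of $\Sigma$, we can make the homotopy constant on the collar. This gives a smooth family of nowhere vanishing forms $a_t$, $t\in\R$, equal to $a$ on the collar, with $a_0=a$ and $a_{t+2\pi}=h^*a_t$. By convexity there are forms $b_t$ with $a_t\wedge b_t>0$ and $b_{t+2\pi}=h^*b_t$, equal to $-\sin(ms)\,dr-\cos(ms)\,ds$ on the collar. These choices do not depend on $k$.

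Set $N=mk-1$ and define on $\Sigma_h$
\[
\alpha_-=\cos(Nt)\,a_t+\sin(Nt)\,b_t .
\]
As this form has no $dt$ term,
\[
\alpha_-\wedge d\alpha_-=-dt\wedge\alpha_-\wedge\partial_t\alpha_-=-dt\wedge\big(N\,a_t\wedge b_t+O(1)\big),
\]
which is negative for large $k$. We fix such a $k$. Over the collar we replace $\alpha_-$ by
\[
\cos(ms+Nt)\,dr-\ell(r)\sin(ms+Nt)\,ds,
\]
where $\ell>0$, $\ell=1$ near $r=2$ and $\ell=r/k$ near $r=1$. Here $\alpha_-\wedge d\alpha_-=-N\ell\,dt\wedge ds\wedge dr<0$. Near $r=1$ this form equals
\[
\operatorname{Re}\Big(e^{-im\psi}\big(d\zeta-\tfrac ik\,\zeta\,d\psi\big)\Big),
\]
and we use this smooth expression for $r\le1$. It vanishes on $Z$. In the local coordinates $w_1+iw_2=\zeta e^{-i\psi/k}$ it reads $\cos(\nu\psi)\,dw_1+\sin(\nu\psi)\,dw_2$, with $\nu=m-1/k>0$. So $\alpha_-\wedge d\alpha_-=-\nu\,d\psi\wedge dw_1\wedge dw_2<0$ there too.

\emph{The positive form.} We follow Thurston and Winkelnkemper \cite{TW75}. Choose a $1$-form $\lambda$ on $\Sigma$ with $d\lambda>0$ and $\lambda=(3-r)\,ds$ on the collar. Since $\partial\Sigma$ is connected, every class in $H^1(\Sigma;\R)$ is represented by a closed form that vanishes on the collar. Adding such a form, we arrange $\int_{c_i}\lambda=0$ for all $i$. Then $\lambda$ has a primitive along the union of the $c_i$. The primitive extends to a smooth function supported near the chain, because the curves cross transversely. Subtracting its differential gives $\lambda(\dot c_i)=0$ everywhere.

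By convex interpolation we obtain forms $\lambda_t$ with $d\lambda_t>0$ on $\Sigma$ and $\lambda_{t+2\pi}=h^*\lambda_t$, equal to $\lambda$ on the collar and for $t\in[0,1]$. For small $\epsilon>0$ the form $\alpha_+=dt+\epsilon\lambda_t$ is a positive contact form on $\Sigma_h$, and $\alpha_+(Z)=1$. Over the collar it equals $f_1(r)\,d\psi+f_2(r)\,dt$, where
\[
f_1=\epsilon(3-r),\qquad f_2=1-\epsilon k(3-r).
\]
Take $\epsilon<1/(2k)$. Extend these functions to $r\le1$ so that $f_1,f_2>0$ and $f_1'<0<f_2'$ for $r>0$, with $f_1=\text{const}-r^2$ and $f_2=r^2$ near $0$. Then $f_1f_2'-f_2f_1'>0$ for $r>0$, and $\alpha_+$ is an adapted contact form. On $V$ we have $\alpha_+(Z)=kf_1+f_2>0$.

Finally, $c_i\times\{t\}$ is tangent to $\ker\alpha_+$ for $t\in[0,1]$. It is transverse to $\ker\alpha_-$ for small $t$, since $\alpha_-=a$ along the chain at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
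If $\xi_-$ is transverse to $\xi_+$, then $\xi_-\cap\xi_+$ is an oriented line field in $\xi_+$, so $e(\xi_+)=0$.

Conversely, suppose $e(\xi_+)=0$ and apply Lemma \ref{book} and Proposition \ref{propeller}. By \eqref{chain} we can write $\tau_\partial^k=\tau_{\gamma_1}\cdots\tau_{\gamma_n}$, where each $\gamma_j$ is one of the $c_i$. For small $0<t_1<\dots<t_n$ the knots $\gamma_j\times\{t_j\}$ are disjoint and Legendrian-transverse. Apply Proposition \ref{surgery} with $q=1$ to each of them. We obtain a bi-contact structure whose negative structure is overtwisted. By Proposition \ref{pages} its positive structure is supported by $(\Sigma,h\tau_\partial^k\tau_\partial^{-k})=(\Sigma,h)$. By Theorem \ref{Gir} this structure is contactomorphic to $\xi_+$. Pulling back, we get an overtwisted negative contact structure $\xi_-$ on $M$ transverse to $\xi_+$.

Linear interpolation of defining forms shows that $\xi_-$ is homotopic to $\xi_+$. By Theorem \ref{Eli}, it is isotopic to every overtwisted negative contact structure in that homotopy class.
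\end{proof}

\section{Projectively Anosov flows supported by tight contact structures}\label{sec:tight}

In this section we prove Theorem \ref{B}. Let $(\ker\alpha_-,\ker\alpha_+)$ be a tight bi-contact structure supporting $X$, and let $\beta$ be a $1$-form with $\beta(X)>0$. If $X'$ is smooth and $C^1$ close to $X$, the forms $\alpha_\pm-\frac{\alpha_\pm(X')}{\beta(X')}\,\beta$ are $C^1$ close to $\alpha_\pm$. They define a bi-contact structure supporting $X'$, which is tight by Gray's theorem. By Theorem \ref{ARH} we may therefore assume that $X$ is Axiom A. Each of its finitely many basic sets is an attracting periodic orbit (a \emph{sink}), a repelling periodic orbit (a \emph{source}), or a hyperbolic set of saddle type.

Choose disjoint solid tori $V_i$ around the sinks, contained in their basins, with $X$ pointing into $V_i$ along $\partial V_i$. Let $U$ be the complement of their interiors. It is compact and invariant under the backward flow. Every orbit other than a sink meets $\operatorname{int}U$, and it meets $\partial U$ at most once.

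\subsection{The weak unstable foliation}

\begin{lemma}\label{unknot}
No knot transverse to $E^u$ bounds an embedded disk in $M$.
\end{lemma}

\begin{proof}
By Proposition \ref{pA}, such a knot is transverse to both $(\phi^t)_*\xi_+$ and $(\phi^t)_*\xi_-$ for large $t$. The field $X$ trivializes both structures. Let $l$ be the linking number of the knot with its push-off along $X$. Then $l$ is its self-linking number for the first structure. For the second, regarded as a positive structure on $-M$, the self-linking number is $-l$. Theorem \ref{Eli} gives $l\le-1$ and $-l\le-1$, which is impossible.
\end{proof}

\begin{lemma}\label{leaves}
On the complement of the sinks, $E^u$ is tangent to a cooriented $C^1$ foliation $\F$ whose leaves are planes and cylinders. Each cylinder contains one periodic orbit, which generates its fundamental group and to which all its orbits converge in the past. Every essential loop in a leaf has linear holonomy different from $1$.
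\end{lemma}

\begin{proof}
For $x\in U$ let $s_t(x)$ and $u_t(x)$ be the norms of $D\phi^t$ on $\mathcal E^s$ and $\mathcal E^u$ at the point $\phi^{-t}(x)$. The backward orbit of $x$ converges to a saddle set or a source, and $\mathcal E^u$ is uniformly expanded on these. Hence $u_t(x)\to\infty$, and by compactness $u_t$ grows exponentially, uniformly on $U$.

The map $D\phi^t$ acts on the planes that contain $X$ and lie in the sector between $\xi_-$ and $\xi_+$ containing $E^u$. It contracts this sector by a factor at most $Cs_t/u_t$. The norm of $D\phi^{-t}$ on $TM/\langle X\rangle$ is at most $C/s_t$, and the component along $X$ grows at most like the integral of this norm. So $\|D_x\phi^{-t}\|\le C(1+t)\max_{0\le\tau\le t}s_\tau(x)^{-1}$. For some $B'>0$ we have
\[
\frac{s_t(x)}{u_t(x)\,s_\tau(x)}=\frac{s_{t-\tau}(\phi^{-\tau}x)}{u_{t-\tau}(\phi^{-\tau}x)}\cdot\frac1{u_\tau(x)}\le Ce^{-B't}\qquad(0\le\tau\le t).
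\]
Thus the product of the contraction factor and $\|D_x\phi^{-t}\|$ tends to zero uniformly on $U$. As $\phi^t(U)\supset U$, the $C^1$ section theorem \cite[Theorem 3.5]{HPS77} shows that $E^u$ is $C^1$ on $\operatorname{int}U$. By invariance it is $C^1$ off the sinks. It contains $X$ and is invariant under the flow, so it is integrable.

Every point off the sinks lies in the basin of a source or in the weak unstable manifold of an orbit of a saddle set. These manifolds are tangent to $E^u$, since any other plane containing $X$ approaches $E^s$ under the backward flow. The basins and the weak unstable manifolds partition each leaf into open sets. So a leaf is either a weak unstable manifold, for which the statement is standard, or it lies in the basin of a source $\gamma$.

In the second case every compact subset of the leaf flows back into a thin tube around $\gamma$. The foliation meets a meridian disk of the tube in parallel arcs, and the return map expands the space of arcs. So the leaves in the tube are simply connected, except for an annulus through $\gamma$. It follows that the leaf is a plane or the saturation of this annulus.

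Finally, the linear holonomy along a periodic orbit is its multiplier on $\mathcal E^s$, which is positive and different from $1$.
\end{proof}

We use the classification of cooriented foliations of the torus \cite{HH81}. The closed leaves, if there are any, are parallel and their union is compact. Each complementary region is a Reeb annulus or a spiral annulus, and it contains a closed transversal parallel to the closed leaves. A foliation without Reeb annuli is a suspension. A suspension has an embedded closed transversal in any given primitive homology class, unless all its leaves are closed curves in that class.

\begin{lemma}\label{annuli}
The foliation $\F|_{\partial U}$ has finitely many closed leaves, and each has nontrivial linear holonomy. A leaf of $\F|_U$ that is compact, or that contains two of these curves, is a compact annulus.
\end{lemma}

\begin{proof}
A closed leaf $c$ of $\F|_{\partial U}$ is transverse to $X$, so it bounds no disk in its leaf of $\F$. By Lemma \ref{leaves} this leaf is a cylinder and $c$ has nontrivial linear holonomy. So the closed leaves are isolated, and there are finitely many.

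The curve $c$ lies on one side of the periodic orbit $\gamma$ of the cylinder. The backward orbits of its points fill the annulus between $c$ and $\gamma$, and every orbit on this side meets that annulus. As orbits meet $\partial U$ at most once, there is at most one such curve on each side of $\gamma$. If there are two, they bound a compact annular leaf of $\F|_U$. A compact leaf of $\F|_U$ is a subsurface of a plane or a cylinder bounded by such curves, so it is of this form.
\end{proof}

\subsection{A decomposition along tori}
We call a foliation \emph{taut} if every leaf meets a closed transversal.

\begin{lemma}\label{decomp}
There are a decomposition $M=P\cup N$ along tori, with either part possibly empty, and a taut cooriented foliation $\G$ of $N$ transverse to $\partial N$, with the following properties.
\begin{enumerate}
\item $P$ is Seifert fibered, and no component of $N$ is a solid torus.
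\item If a component $Q$ of $P$ is a solid torus, then $\G|_{\partial Q}$ has a Reeb annulus. Its closed leaves are finite in number, are isotopic to fibers, and have nontrivial linear holonomy.
\item No leaf of $\G$ contains two of the closed leaves in (2), for the same $Q$ or for different ones. If a leaf $S$ contains one of them, say $c$, some homomorphism $\pi_1(S)\to\R$ is nonzero on $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_n$ be the compact leaves of $\F|_U$. Near $A_j$ the foliation is the product of an interval with a foliation of an annulus whose core is a closed leaf with nontrivial linear holonomy. On each side of this core, and arbitrarily near it, there is a band of parallel closed transversals. Remove from $U$ the neighborhood of $A_j$ between two such bands, and round the corners inside the bands. Let $N_0$ be the result of doing this for all $j$. The new part of $\partial N_0$ is a union of closed transversals parallel to the curves $\partial A_j$. In particular $\F$ is transverse to $\partial N_0$.

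The foliation $\F|_{N_0}$ is taut. Indeed, a noncompact leaf always meets a closed transversal. A compact leaf meets the new part of the boundary, since otherwise it would be one of the $A_j$.

Let $P_0$ be the closure of $M\setminus N_0$. It consists of the solid tori $V_i$ and the thickened annuli $A_j$. On each $\partial V_i$ choose an embedded closed transversal, parallel to the closed leaves if there are any. By Lemma \ref{unknot} it is not a meridian, so its slope is that of a Seifert fibration of $V_i$. These fibrations extend over the thickened annuli. Thus $P_0$ is Seifert fibered, and
\begin{equation}\tag{$*$}\label{star}
\text{each boundary torus contains a closed transversal to $\F$ isotopic in it to a fiber.}
\end{equation}

Starting from $(P,N,\G)=(P_0,N_0,\F|_{N_0})$, apply the following moves for as long as possible.

(a) Suppose a component of $N$ is a solid torus. By \eqref{star} and Lemma \ref{unknot}, the fiber on its boundary is not a meridian. Extend the Seifert fibration over it and transfer it to $P$.

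(b) Suppose a component $Q$ of $P$ is a solid torus and $\F|_{\partial Q}$ has no Reeb annulus. By Lemma \ref{unknot} no meridian is a closed transversal, so all leaves of $\F|_{\partial Q}$ are meridians. Extend $\G$ over $Q$ by disks and transfer $Q$ to $N$.

Each move deletes one torus from the decomposition, so the process stops, and then (1) holds. The moves preserve tautness and \eqref{star}. At every stage $\G=\F$ near $\partial N$, and each leaf of $\G$ is a single leaf of $\F|_{N_0}$ with disks attached along curves of trivial holonomy.

Let $Q$ be a solid torus component of the final $P$. Its boundary has a Reeb annulus, since (b) does not apply. A closed transversal in $\partial Q$ cannot cross the boundary of this annulus, so it is parallel to the closed leaves. It then misses all of them, because its intersections with any one of them would have the same sign. Hence the closed leaves are isotopic to fibers and avoid the new part of $\partial N_0$. They are therefore closed leaves of $\F|_{\partial U}$ that lie in no $A_j$. Lemma \ref{annuli} now gives (2) and the first part of (3). For the last part, take the logarithm of the linear holonomy of $\F$, which vanishes on the boundaries of the attached disks.
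\end{proof}

\subsection{Filling the solid tori}
Let $N'$ be the union of $N$ and the solid torus components of $P$.

\begin{lemma}\label{fill}
The manifold $N'$ carries a taut cooriented topological foliation transverse to its boundary. Each component of $N'$ that is not a component of $N$ contains a leaf with nontrivial holonomy.
\end{lemma}

\begin{proof}
Let $Q$ be a solid torus component of $P$. Orient its fibers, and let $c_1,\dots,c_n$ be the closed leaves on $\partial Q$, in cyclic order and oriented like the fibers. Put $b_i=1$ if the holonomy along $c_i$ contracts and $b_i=-1$ if it expands. Put $\epsilon_i=1$ if the coorientation at $c_i$ points in the direction of the cyclic order, and $\epsilon_i=-1$ otherwise. Across a Reeb annulus $\epsilon_i$ changes sign and $b_i$ does not. Across a spiral annulus the opposite happens. So the products $\epsilon_ib_i$ alternate and $n$ is even. Both signs occur among the $\epsilon_i$, since there is a Reeb annulus.

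We first arrange that $\sum\epsilon_i=0$. If $|\sum\epsilon_i|=2j>0$, choose $c_i$ with the less frequent sign, and let $S$ be the leaf of $\G$ containing it. Replace $S$ by a product $S\times[0,1]$ by Denjoy blow-up \cite[Section 2]{Gab92}. Take a flow on $[0,1]$ with exactly $2j+1$ fixed points, including the endpoints, alternately attracting and repelling. Foliate $S\times[0,1]$ by suspending the composition of this flow with the homomorphism of Lemma \ref{decomp}(3). Choose the direction of the flow so that the holonomy along $c_i$ contracts at the endpoints if $b_i=1$, and expands there if $b_i=-1$.

This replaces $c_i$ by $2j+1$ closed leaves with the same sign $\epsilon_i$, each of which has topologically contracting or expanding holonomy. By Lemma \ref{decomp}(3), no other closed leaf appears on the boundary of any of the solid tori. The foliation is still taut. So we may assume $\sum\epsilon_i=0$ for every $Q$.

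Let $\pi:Q\to\Delta$ be the Seifert projection onto a disk with at most one cone point. Represent the $c_i$ by points of $\partial\Delta$. Since $\sum\epsilon_i=0$, we can join these points in pairs of opposite sign $\epsilon_i$ by disjoint chords that avoid the cone point. The two ends of a chord have indices of opposite parity. As $\epsilon_ib_i$ alternates, they have the same value $b$ of $b_i$.

Let $\Theta$ be a closed $1$-form on $Q$ that is positive on the fibers. Let $f$ be a smooth function on the complement of the chords, constant near the cone point. Near each chord we require $f=b\log|y|$, where $y$ is a defining function of that chord. The kernel of $\Theta+\pi^*df$ is a foliation transverse to the fibers. It extends smoothly across the annulus over each chord as
\[
\ker(dy+b\,y\,\Theta).
\]
We obtain a foliation of $Q$ transverse to $\partial Q$, in which these annuli are leaves and every other leaf crosses a fiber transversely. It is coorientable, since the regions of $\Delta$ can be given alternating signs. Its closed leaves on $\partial Q$ lie over the ends of the chords and have the signs $b_1,\dots,b_n$.

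Consider a foliation of the torus with finitely many closed leaves, each contracting or expanding. It is determined up to topological isotopy by the oriented class of these leaves and the cyclic sequence $(b_i)$. Indeed, the sequence determines the foliation on each complementary annulus up to homeomorphism \cite{HH81}. The remaining ambiguity is a Dehn twist along a closed leaf, which can be realized by sliding along the leaves on one side of it. We can therefore glue our foliation of $Q$ to the foliation of $N$.

The result is taut, because the annuli extend leaves of $N$ and all other leaves in $Q$ meet transverse fibers. The annuli have nontrivial holonomy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We use the theorem of Novikov and Rosenberg, which holds for topological foliations (see \cite{Sol82} and \cite[Chapter 4]{Cal07}). It states that a closed connected oriented $3$-manifold with a taut cooriented foliation is irreducible, unless the foliation is that of $S^1\times S^2$ by spheres.

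Suppose first that $N\neq\emptyset$. If $N'=M$, then $M$ is prime by Lemma \ref{fill}. Otherwise let $Y$ be a component of $N'$. Its double carries a taut foliation. If this were the foliation by spheres, $Y$ would be a solid torus foliated by disks. By Lemma \ref{fill} it would be a component of $N$, contrary to Lemma \ref{decomp}(1). So the double is irreducible. A compressing disk for $\partial Y$ would double to a nonseparating sphere. Hence $Y$ has incompressible boundary, and it is irreducible as well.

The components of $P$ outside $N'$ are Seifert manifolds with nonempty boundary, and none is a solid torus. They too are irreducible with incompressible boundary. So $M$ is obtained by gluing irreducible manifolds along incompressible tori, and it is irreducible.

If $N=\emptyset$, then $M$ is Seifert fibered. So it is prime or equal to $\RP\#\RP$, and we must exclude the latter. A tight structure on $\RP\#\RP$ is a connected sum of tight structures \cite{Col97}, and $\RP$ has a unique tight structure of each sign \cite{Eli92}. The positive one is filled by the disk bundle of Euler number $-2$ over $S^2$, so it has $\theta=-1$. The negative one then has $\theta=1$. These values differ modulo $4$, so the two structures are not homotopic on the punctured $\RP$. This contradicts the fact that $\xi_-$ and $\xi_+$ are homotopic.
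\end{proof}

\begin{remark}
One cannot replace prime by irreducible. On $S^1\times S^2$, with coordinates $t\in S^1$ and $(x,y,z)\in S^2\subset\R^3$, consider the forms
\[
z\,dt+L\,dz+(x\,dy-y\,dx),\qquad y\,dt+L\,dy-(z\,dx-x\,dz).
\]
They are contact forms of opposite signs for every $L$. For $L=0$ they define the standard tight structures, so by Gray's theorem they are tight for every $L$. For large $L$ they are independent, because a nonzero linear function has no critical zero on $S^2$.
\end{remark}

\section{Tight pairs that cannot be made transverse}

It remains to find homotopic tight structures of opposite signs on a manifold that is not prime. Let $D_{g,e}$ be the disk bundle of Euler number $e$ over the closed oriented surface $F$ of genus $g$. It has a Stein structure with $\langle c_1,[F]\rangle=r$ whenever
\[
e+|r|\le2g-2,\qquad r\equiv e\pmod2 .
\]
This structure is obtained by adding zigzags to the standard Legendrian attaching circle, which has $tb=2g-1$ and rotation number $0$ (see \cite{Gom98} and \cite[Section 11.2]{GS99}).

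\begin{proof}[Proof of Theorem \ref{C}]
Put $n=(g-1)(g-2)\ge2$. Let $W_+$ be the Stein domain obtained by attaching $n$ one-handles to $D_{g,-1}$ with $r=2g-1$. Let $W_-$ be obtained in the same way from $D_{g,1}$ with $r=1$. Then $\partial W_+=M_g$ and $\partial W_-=-M_g$. The induced contact structures are therefore a positive structure $\xi_+$ and a negative structure $\xi_-$ on $M_g$. Both are Stein fillable, and hence tight.

The intersection forms of $W_\pm$ are unimodular, so $c_1(W_\pm)$ restricts to zero on the boundary. Thus $e(\xi_\pm)=0$. Both domains have Euler characteristic $2-2g-n=-g(g-1)$, and $\sigma(W_\pm)=\mp1$. With respect to the orientation of $M_g$ we find
\begin{align*}
\theta(\xi_+)&=-(2g-1)^2+2g(g-1)+3=2-2g(g-1),\\
\theta(\xi_-)&=-\big(1+2g(g-1)-3\big)=2-2g(g-1).
\end{align*}
Since $H^2(M_g;\Z)\cong\Z^{2g+n}$ is torsion free, $\xi_+$ and $\xi_-$ are homotopic. The manifold $M_g$ is not prime. By Theorem \ref{B}, they cannot be isotoped to be transverse.
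\end{proof}

\end{document}
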